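\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Mittag-Leffler's function and inverse obstacle scattering:\\
a short proof of Ikehata's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the detection of a sound-hard obstacle in the plane
from the far field operator at one wave number. Ikehata proved that the
quadratic form of this operator, evaluated on certain explicit densities,
tends to zero when a given cone stays away from the obstacle and to infinity
when the cone enters it. A short proof of this theorem is given. It has two
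ingredients: a pointwise limit for the Herglotz wave functions, obtained by
dominated convergence, and Green's identity. It needs no factorization of the
far field operator, no coercivity theorem and no asymptotics of derivatives.
The same proof covers Lipschitz obstacles and all wave numbers.

\noindent AMS: 35R30
\end{abstract}

\section{Introduction}

We consider the problem of locating a sound-hard obstacle from the waves that
it scatters at a fixed wave number $k>0$. The obstacle is an open set
$D\subset\mathbb R^2$ with Lipschitz boundary and connected exterior. Its
closure lies in the open disc $B_R$ of radius $R$ about the origin. An incident
solution $v$ of the Helmholtz equation produces the scattered wave $w$
determined by
\begin{equation}\label{scat}
\begin{gathered}
\Delta w+k^2w=0\ \text{ in }\mathbb R^2\setminus\overline D,\qquad
\partial_\nu w=-\partial_\nu v\ \text{ on }\partial D,\\
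\sqrt r\,(\partial_rw-ikw)\to0\ \text{ as }r=|x|\to\infty,
\end{gathered}
\end{equation}
where the unit normal $\nu$ points out of $D$. The far field pattern $w_\infty$
is defined by $w(r\varphi)=r^{-1/2}e^{ikr}w_\infty(\varphi)+O(r^{-3/2})$ for
$\varphi\in S^1$. The far field operator $F_D$ is the integral operator on
$L^2(S^1)$ whose kernel is the far field pattern for the plane wave
$v=e^{ikx\cdot d}$, $d\in S^1$. By superposition, $F_Dg=w_\infty$ when $v$ is
the Herglotz wave function
\[
Hg(x)=\int_{S^1}e^{ikx\cdot\varphi}g(\varphi)\,d\sigma(\varphi).
\]

In \cite{I10} Ikehata constructed explicit densities $g$ for which the numbers
$(F_Dg,g)_{L^2(S^1)}$ reveal whether a given cone meets $D$. His proof combines
asymptotic expansions of the Vekua transform of Mittag-Leffler's function and of
its gradient with a coercivity estimate for $F_D$. That estimate comes from
Kirsch's factorization method \cite{K,KG}, and it requires that $k^2$ is not a
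Neumann eigenvalue of $-\Delta$ in $D$.

For the Dirichlet-to-Neumann map of a bounded domain, Sini and Yoshida \cite{SY}
and later Ikehata \cite{I22} worked instead with energy inequalities that contain
a lower order term. Recently Ikehata \cite{I26} showed that this term is
negligible along the needle sequences of the probe method. For far field data,
the monotonicity method \cite{AG,F} avoids eigenvalue assumptions by using
coercivity only up to a compact term.

Our purpose is to give a short proof of the theorem of \cite{I10}. The only
special results that we quote are the classical asymptotic formula for
Mittag-Leffler's function and two basic facts about the direct problem
\eqref{scat}. They are stated at the beginning of Sections 2 and 3.

\subsection{The main result and its reduction to two lemmas}

Points of the plane are regarded as complex numbers. Fix $n\ge1$, $y\in B_R$,
$\omega\in S^1$ and a sequence of positive numbers $s(N)$, $N=1,2,\dots$.
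Consider the open cone
\[
V=\{x\in\mathbb R^2:\ (x-y)\cdot\omega>|x-y|\cos(\pi/2n)\}.
\]

\begin{definition}[Ikehata \cite{I10}]
The indicator sequence is $I_N=(F_Dg_N,g_N)_{L^2(S^1)}$, where
\[
g_N(\varphi)=\frac{e^{-iky\cdot\varphi}}{2\pi}
\sum_{0\le m\le nN}\frac{m!}{\Gamma(m/n+1)}
\left(\frac{s(N)\,\overline\omega\varphi}{ik}\right)^m .
\]
\end{definition}

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{sN}
s(N)\to\infty,\qquad \limsup_{N\to\infty}\frac{e\,(Rs(N))^n}{N}<1 .
\end{equation}
\begin{enumerate}
\item[\rm(i)] If $\overline V\cap\overline D=\emptyset$, then $|I_N|\to0$.
\item[\rm(ii)] If $V\cap D\ne\emptyset$, then $|I_N|\to\infty$.
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{I10}. There it is assumed that
$(Rs(N))^n=\gamma N/e+O(1)$ with $0<\gamma<\gamma_0$, where
$\log\gamma_0+\gamma_0/e=0$. Since $\gamma_0<1$, this implies \eqref{sN}. The
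other two assumptions made there, that $\partial D$ is $C^2$ and that $k^2$ is
not a Neumann eigenvalue, are not needed.

We use $z=\overline\omega(x-y)$ as a coordinate, and regard every function on the
plane as a function of either $x$ or $z$. Then
$V=\{z\ne0:|\arg z|<\pi/2n\}$, and $B_R$ lies in the disc $|z|\le2R$. Set
\[
v_N=Hg_N,\qquad \lambda_N=\Bigl(\frac{s(N)}2\Bigr)^n,\qquad
h(z)=\begin{cases}\Re z^n,& z\in V,\\ 0,& z\notin V.\end{cases}
\]
The function $h$ is continuous and positive in $V$, and $h(tz)=t^nh(z)$ for
$t>0$. The letter $C$ denotes constants that do not depend on $N$, on the point
$z$ or on the density $g$.

The theorem follows from the next two lemmas.

\begin{lemma}\label{wave}
Assume \eqref{sN}. In the disc $|z|\le2R$ the functions $f_N=v_N$ satisfy
\begin{equation}\label{prop}
|f_N|\le Ce^{\lambda_Nh},\qquad
\lim_{N\to\infty}e^{-\lambda_Nh(z)}|f_N(z)|=
\begin{cases}n,& z\in V,\\ 0,& z\notin\overline V.\end{cases}
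\end{equation}
\end{lemma}

\begin{lemma}\label{form}
{\rm(a)} For all $g\in L^2(S^1)$ we have $|(F_Dg,g)|\le C\|Hg\|_{H^1(D)}^2$.

{\rm(b)} Let $G_N\in L^2(S^1)$ satisfy $\|HG_N\|_{H^1(D)}=1$ and $HG_N(x)\to0$
for every $x\in D$. Then
$\liminf_{N\to\infty}|(F_DG_N,G_N)|\ge(8\pi k)^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\rho_N=\|v_N\|_{H^1(D)}$.

(i) The open set $U=B_R\setminus\overline V$ contains $\overline D$, and $h=0$ on
$U$. By Lemma \ref{wave} and bounded convergence, $v_N\to0$ in $L^2(U)$. Take a
real $\eta\in C_0^\infty(U)$ with $\eta=1$ on $D$. Testing
$\Delta v_N+k^2v_N=0$ with $\eta^2\overline{v_N}$ and taking real parts gives
Caccioppoli's identity
\begin{equation}\label{cacc}
\int_U|\nabla(\eta v_N)|^2dx=\int_U(k^2\eta^2+|\nabla\eta|^2)|v_N|^2dx .
\end{equation}
Hence $\rho_N\to0$, and $I_N\to0$ by Lemma \ref{form}(a).

(ii) Now $M=\sup_Dh$ is positive. For $0\le a<M$ the set $D\cap\{h>a\}$ is a
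nonempty open subset of $V$. By Lemma \ref{wave}, $e^{-a\lambda_N}|v_N|\to\infty$
at each of its points. So Fatou's lemma gives
\begin{equation}\label{fatou}
e^{-a\lambda_N}\rho_N\to\infty\qquad(0\le a<M).
\end{equation}
In particular $\rho_N\to\infty$. The value $M$ is not attained in the open set
$D$, because $h$ increases strictly along the rays of $V$. For any $x\in D$ we may
therefore take $a=h(x)$ in \eqref{fatou}, and obtain
\[
|v_N(x)|/\rho_N\le Ce^{\lambda_Nh(x)}/\rho_N\to0 .
\]
Thus Lemma \ref{form}(b) applies to $G_N=g_N/\rho_N$. It gives
$\liminf|I_N|/\rho_N^2>0$, and so $|I_N|\to\infty$.
\end{proof}

\subsection{The idea of the proof}

The function $v_N$ is the Vekua transform \cite{V} of a Taylor polynomial of
Mittag-Leffler's function. This observation and the choice of $g_N$ are Ikehata's
\cite{I05,I10}. The transform adds to a function its integral, against a bounded
kernel, over the segment from the vertex to $z$. Inside the cone, the value of
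Mittag-Leffler's function at the end of the segment dwarfs its value at every
earlier point. Outside the cone, all these values tend to zero. In both cases
dominated convergence disposes of the integral. No rate and no estimate of the
gradient is required. This replaces Sections 2 and 3 and the Appendix of
\cite{I10}.

Coercivity of $F_D$ is also more than we need. Since $h$ has no positive maximum
in $D$, the value of $v_N$ at any fixed point of $D$ is negligible compared with
$\rho_N$. Hence $v_N/\rho_N$ tends weakly to zero, and all the terms of
indefinite sign in Green's identity disappear in the limit.

The plan of making the lower order terms negligible is that of
\cite{SY,I22,I26}, and identity \eqref{green} below is a far field version of the
one used in \cite{SY,I22}. The argument of \cite{I26} treats sequences that
converge away from a curve, whereas $v_N$ blows up on an open set. The short
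argument with \eqref{fatou} takes its place here.

\section{The Herglotz wave function and Mittag-Leffler's function}

In this section we prove Lemma \ref{wave}. Mittag-Leffler's function is the
entire function $E(\zeta)=\sum_{m\ge0}\zeta^m/\Gamma(m/n+1)$. Its classical
asymptotic formula \cite[Theorems 1.3 and 1.4]{P} states that, as
$|\zeta|\to\infty$ and uniformly in $\arg\zeta$,
\begin{equation}\label{ML}
E(\zeta)=\begin{cases}
ne^{\zeta^n}+O(1/|\zeta|),& |\arg\zeta|\le 3\pi/4n,\\
O(1/|\zeta|),& 3\pi/4n\le|\arg\zeta|\le\pi .
\end{cases}
\end{equation}
Put $\tau=s(N)/2$, so that $\tau\to\infty$ and $h(\tau z)=\lambda_Nh(z)$. We
verify \eqref{prop} for three sequences in turn.

\medskip\noindent{\it Step 1: the functions $E(\tau z)$.}
We have $\Re\zeta^n<0$ when $\pi/2n<|\arg\zeta|\le3\pi/4n$, and $E$ is bounded on
bounded sets. So \eqref{ML} gives $|E(\zeta)|\le Ce^{h(\zeta)}$ for all $\zeta$.
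It also gives both limits in \eqref{prop} for $f_N(z)=E(\tau z)$.

\medskip\noindent{\it Step 2: the polynomials}
\[
P_N(z)=\sum_{0\le m\le nN}\frac{(\tau z)^m}{\Gamma(m/n+1)} .
\]
By \eqref{sN} there is a $q<1$ such that $e(Rs(N))^n\le qN$ for large $N$. Also
$\Gamma(p+1)\ge\int_p^\infty t^pe^{-t}dt\ge(p/e)^p$ for $p>0$. Hence, for
$|z|\le2R$ and large $N$,
\[
|E(\tau z)-P_N(z)|
\le\sum_{m>nN}\left(\frac{e(Rs(N))^n}{m/n}\right)^{m/n}
\le\sum_{m>nN}q^{m/n}\to0 .
\]
Since $h\ge0$, the polynomials $P_N$ satisfy \eqref{prop} as well.

\medskip\noindent{\it Step 3: the functions $v_N$.}
With $\psi=\overline\omega\varphi$ we have
$(x-y)\cdot\varphi=(z\overline\psi+\overline z\psi)/2$. Expanding the two
exponentials below and using the orthogonality of the powers of $\psi$, we find
\[
\frac{m!}{2\pi}\left(\frac{2\tau}{ik}\right)^m
\int_{S^1}e^{ikz\overline\psi/2}e^{ik\overline z\psi/2}\psi^m\,d\sigma(\psi)
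=(\tau z)^m\sum_{j\ge0}\frac{m!}{(m+j)!}\,\frac{(-k^2|z|^2/4)^j}{j!}.
\]
For $j\ge1$ insert
$\frac{m!}{(m+j)!}=\int_0^1t^m\frac{(1-t)^{j-1}}{(j-1)!}\,dt$. Then divide by
$\Gamma(m/n+1)$ and sum over $m\le nN$. The result is Vekua's formula
\begin{equation}\label{vekua}
v_N(z)=P_N(z)+\int_0^1K(z,t)P_N(tz)\,dt,
\end{equation}
where
\[
K(z,t)=\sum_{j\ge1}\frac{(-k^2|z|^2/4)^j(1-t)^{j-1}}{j!\,(j-1)!}.
\]
The kernel $K$ does not depend on $N$, and it is bounded for $|z|\le2R$ and
$0\le t\le1$. By Step 2,
\[
e^{-\lambda_Nh(z)}|P_N(tz)|\le Ce^{-\lambda_N(1-t^n)h(z)}\le C .
\]
Together with \eqref{vekua} this gives $|v_N|\le Ce^{\lambda_Nh}$.

Moreover, for fixed $t\in(0,1)$ the left side of the last display tends to zero.
If $z\in V$, this is because $h(z)>0$. If $z\notin\overline V$, then
$tz\notin\overline V$ and so $P_N(tz)\to0$. By dominated convergence, the
integral in \eqref{vekua} is $o(e^{\lambda_Nh(z)})$ in both cases. Thus $v_N$ has
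the same limits in \eqref{prop} as $P_N$. \qed

\section{The quadratic form of the far field operator}

In this section we prove Lemma \ref{form}. Put $\Omega=B_R\setminus\overline D$.
We use two standard facts about the direct problem, both valid for every $k>0$.
See \cite{CK}, and \cite[Chapter 9]{M} for Lipschitz boundaries.

First, for every solution $v\in H^1(D)$ of the Helmholtz equation in $D$, problem
\eqref{scat} has a unique solution $w$. It depends linearly on $v$ and satisfies
\begin{equation}\label{wp}
\|w\|_{H^1(\Omega)}\le C\|\partial_\nu v\|_{H^{-1/2}(\partial D)}
\le C\|v\|_{H^1(D)} .
\end{equation}
Second, with $\kappa=e^{i\pi/4}(8\pi k)^{-1/2}$,
\begin{equation}\label{ff}
w_\infty(\varphi)=\kappa\int_{\partial D}
\bigl(w\,\partial_\nu e^{-ikx\cdot\varphi}
-e^{-ikx\cdot\varphi}\,\partial_\nu w\bigr)\,dS .
\end{equation}
Boundary integrals are understood as pairings between $H^{1/2}(\partial D)$ and
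$H^{-1/2}(\partial D)$.

Let $v=Hg$. Multiply \eqref{ff} by $\overline{g(\varphi)}$, integrate over $S^1$
and use the boundary condition:
\[
\kappa^{-1}(F_Dg,g)
=\int_{\partial D}(w\,\partial_\nu\overline v-\overline v\,\partial_\nu w)\,dS
=\int_{\partial D}(\overline v\,\partial_\nu v-w\,\partial_\nu\overline w)\,dS .
\]
Fix $\chi\in C_0^\infty(B_R)$ with $\chi\ge0$ and $\chi=1$ near $\overline D$.
Apply Green's formula to $\overline v$ and $v$ in $D$, and to $\chi w$ and
$\overline w$ in $\Omega$. This gives
\begin{equation}\label{green}
\begin{split}
\kappa^{-1}(F_Dg,g)={}&\int_D\bigl(|\nabla v|^2-k^2|v|^2\bigr)dx\\
&+\int_\Omega\bigl(\chi|\nabla w|^2+w\,\nabla\chi\cdot\nabla\overline w
-k^2\chi|w|^2\bigr)dx .
\end{split}
\end{equation}
Part (a) follows at once from \eqref{wp} and \eqref{green}.

For part (b), let $u_N=HG_N$ and let $w_N$ be its scattered wave. The sequence
$u_N$ is bounded in $H^1(D)$. By Rellich's compactness theorem, each of its weak
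limit points is the limit of a subsequence in $L^2(D)$, and hence vanishes
because $u_N\to0$ pointwise. So $u_N\to0$ weakly in $H^1(D)$. Bounded linear maps
preserve weak convergence, so \eqref{wp} shows that $w_N\to0$ weakly in
$H^1(\Omega)$. By compactness again,
\[
\|u_N\|_{L^2(D)}+\|w_N\|_{L^2(\Omega)}\to0,
\]
while $\|\nabla w_N\|_{L^2(\Omega)}$ stays bounded. Therefore \eqref{green}
becomes
\[
\kappa^{-1}(F_DG_N,G_N)=\|u_N\|_{H^1(D)}^2+\int_\Omega\chi|\nabla w_N|^2dx+o(1).
\]
The first term on the right equals $1$ and the second is nonnegative. Hence
$\liminf|(F_DG_N,G_N)|\ge|\kappa|$. \qed

\section{Remarks}

\begin{remark}
In case (ii) the proof also determines the rate of growth:
\[
\lim_{N\to\infty}\frac{\log|I_N|}{2\lambda_N}=\sup_Dh=M .
\]
Indeed, $|I_N|$ is comparable to $\rho_N^2$ for large $N$, so the lower bound is
\eqref{fatou}. For $b>M$, Lemma \ref{wave} and \eqref{cacc} with
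$U=B_R\cap\{h<b\}$ give $\rho_N\le Ce^{b\lambda_N}$, which is the upper bound.
\end{remark}

\begin{remark}
In the generality of Theorem \ref{main}, no estimate
$|(F_Dg,g)|\ge c\|Hg\|_{H^1(D)}^2$ with $c>0$ holds for all $g$. Let $D$ be a disc
of radius $r$ about the origin, and suppose that the Bessel function $J_m$
satisfies $J_m'(kr)=0$. For $g=\varphi^m$ we then have $Hg\ne0$ but
$\partial_\nu Hg=0$ on $\partial D$, so $F_Dg=0$. The pointwise condition in
Lemma \ref{form}(b) rules out such densities.
\end{remark}

\begin{remark}
Like the theorem of \cite{I10}, Theorem \ref{main} makes no assertion when
$\overline V$ touches $\overline D$ but $V$ does not meet $D$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} Albicker, A. and Griesmaier, R.,
Monotonicity in inverse obstacle scattering on unbounded domains,
Inverse Problems, {\bf 36} (2020), 085014.

\bibitem{CK} Colton, D. and Kress, R.,
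{\it Inverse Acoustic and Electromagnetic Scattering Theory},
3rd edition, Springer, 2013.

\bibitem{F} Furuya, T.,
Remarks on the factorization and monotonicity method for inverse acoustic
scatterings, arXiv:2101.06923.

\bibitem{I05} Ikehata, M.,
The Herglotz wave function, the Vekua transform and the enclosure method,
Hiroshima Math. J., {\bf 35} (2005), 485--506.

\bibitem{I10} Ikehata, M.,
Mittag-Leffler's function, Vekua transform and an inverse obstacle scattering
problem, Inverse Problems, {\bf 26} (2010); arXiv:0909.1366.

\bibitem{I22} Ikehata, M.,
Revisiting the probe and enclosure methods,
Inverse Problems, {\bf 38} (2022), 075009.

\bibitem{I26} Ikehata, M.,
Removing small wavenumber constraints in Side B of the Probe Method,
arXiv:2603.21124.

\bibitem{K} Kirsch, A.,
Characterization of the shape of a scattering obstacle using the spectral data
of the far field operator, Inverse Problems, {\bf 14} (1998), 1489--1512.

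\bibitem{KG} Kirsch, A. and Grinberg, N.,
{\it The Factorization Method for Inverse Problems},
Oxford University Press, 2008.

\bibitem{M} McLean, W.,
{\it Strongly Elliptic Systems and Boundary Integral Equations},
Cambridge University Press, 2000.

\bibitem{P} Podlubny, I.,
{\it Fractional Differential Equations}, Academic Press, 1999.

\bibitem{SY} Sini, M. and Yoshida, K.,
On the reconstruction of interfaces using complex geometrical optics solutions
for the acoustic case, Inverse Problems, {\bf 28} (2012), 055013.

\bibitem{V} Vekua, I. N.,
{\it New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\end{thebibliography}

\end{document}
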